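\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\On}{\mathsf{On}}
\newcommand{\W}{\mathbb W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{A short proof of the order-type calculus for transfinite worms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Worms are the iterated consistency statements of the transfinite provability logic $\glp$. Fern\'andez-Duque and Joosten computed the rank $o_\xi(A)$ of a worm $A$ under each consistency ordering $<_\xi$ by means of hyperexponentials, and characterized the sequences $\la o_\xi(A)\ra_{\xi\in\On}$ by means of hyperlogarithms.

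We give a short proof of these results. One induction on length turns inequalities between ordinals into derivations between worms. The well-ordering of worms is a consequence of the argument, and no normal forms for worms or fundamental sequences are used. Everything we need about hyperexponentials and hyperlogarithms, including their existence, is proved along the way.
\end{abstract}

\section{Introduction}

This paper concerns the provability logic $\glp$, which has a consistency operator $\la\xi\ra$ for every ordinal $\xi$. Its \emph{worms} are the formulas $\la\xi_1\ra\cdots\la\xi_n\ra\top$. They are compared by letting $A<_\xi B$ when $\glp$ proves $B\to\la\xi\ra A$. Ignatiev \cite{Ign} showed that $<_0$ well-orders the worms with finite modalities, up to provable equivalence, and Beklemishev \cite{Bek04} based an ordinal analysis of Peano arithmetic on this order. The well-ordering was extended to arbitrary modalities in \cite{Bek05,BFJ}. The first of these papers computes the order-types using normal forms and Veblen functions.

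Fern\'andez-Duque and Joosten \cite{FJ} studied $<_\xi$ on the class of all worms, where it is not linear for $\xi>0$. Write $o_\xi$ for its rank function and $o$ for $o_0$. Their main result, in notation recalled below, consists of the calculus
\begin{gather*}
o(\top)=0,\qquad o(A0B)=o(B)+1+o(A),\qquad o(\xi\up A)=e^\xi o(A),\\
o_\xi(A)=o(\xi\down h_\xi(A)),
\end{gather*}
and the description $o_\xi(A)=\ell^\xi o(A)$ of the resulting sequences of ranks. Here $e^\xi$ and $\ell^\xi$ are the transfinite iterates of $\alpha\mapsto-1+\omega^\alpha$ and of the last-exponent function, introduced in \cite{Hyp}. We prove all of this for arbitrary worms and ordinals (Theorems \ref{thm:calculus}, \ref{thm:local} and \ref{thm:global}).

The proof in \cite{FJ} takes the well-ordering theorem as given. It develops subtraction, suprema and fundamental sequences for worms, and then applies the general theory of cohyperations from \cite{Hyp}. The simplest treatment of the calculus for $o$ that we know, and the closest to ours, is Fern\'andez-Duque's \cite[\S\S3--5]{Spiders}. It proves linearity by comparing heads and bodies, and well-foundedness by a minimal descending sequence argument. It then computes the order-types, first for finite and then for arbitrary modalities. We owe to that paper the head--body comparison and the plan of verifying a candidate for $o$.

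Our argument saves work in three places. First, we compare the candidate values and derive the relation between the worms from them. Linearity and well-foundedness are then inherited from the ordinals, and finite modalities need no separate treatment. Second, we construct $e^\lambda$ at every limit $\lambda$ by intersecting ranges, as Veblen \cite{Veblen} does for his hierarchy. This lets us show that every ordinal is a value by looking at the least one that is not, with no Veblen or hyperexponential normal form. Third, we obtain $\ell^\xi$ from the operation of taking a prefix of a worm, so that its laws become identities between words. Besides elementary facts on ordinals and modal logic, we use only the arithmetical soundness of $\glp$ for finite modalities, in the standard proof that no worm implies its own consistency.

The definition of $\ell^\xi$ by maximality in \cite{FJ} needs a small correction. Remark \ref{rem:max} explains it; the intended functions are unchanged.

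\paragraph{Layout.} Section \ref{sec:logic} recalls the logic and its worms, and Section \ref{sec:exp} constructs the hyperexponentials. The calculus is proved in Section \ref{sec:calculus}, and the sequences of ranks are characterized in Section \ref{sec:seq}.

\section{Provability logic and worms}\label{sec:logic}

We begin by fixing notation and collecting the few modal facts that we use. All of them are well known.

\subsection{The logic $\glp$}

The logic $\glp$ is the normal modal logic with an operator $[\xi]$ for each ordinal $\xi$, its dual $\la\xi\ra$, and the axioms
\[
[\xi]([\xi]\phi\to\phi)\to[\xi]\phi,\qquad
[\eta]\phi\to[\xi]\phi,\qquad
\la\eta\ra\phi\to[\xi]\la\eta\ra\phi,
\]
where $\eta<\xi$ in the last two. We abbreviate $\la\xi\ra\phi$ to $\xi\phi$. We write $\phi\vdash\psi$ if $\glp$ proves $\phi\to\psi$, and $\phi\equiv\psi$ if it proves $\phi\leftrightarrow\psi$.

Each diamond is monotone, $\xi\xi\phi\vdash\xi\phi$, and $\xi\phi\vdash\eta\phi$ for $\eta\leq\xi$. Moreover,
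\begin{equation}\label{eq:J}
\xi(\phi\wedge\eta\psi)\equiv\xi\phi\wedge\eta\psi\qquad(\eta<\xi).
\end{equation}
From left to right this uses $\xi\eta\psi\vdash\eta\eta\psi\vdash\eta\psi$, and from right to left the last axiom. The axioms depend only on the order of the modalities, so a strictly increasing renaming of the modalities in a derivation gives another derivation. Renaming each $\eta$ as $\xi+\eta$ will be called \emph{shifting by $\xi$}.

\subsection{Worms and their decompositions}

We identify a worm $A$ with its word of modalities, so that $\top$ is the empty word. Its length is $|A|$, and juxtaposition denotes concatenation. The class of worms is $\W$, and $\W_\xi$ consists of those with no modality below $\xi$.

The worm $\xi\up A$ results from replacing each $\eta$ in $A$ by $\xi+\eta$. The map $\xi\up$ is a bijection from $\W$ to $\W_\xi$, with inverse $\xi\down$, and $\xi\up(\zeta\up A)=(\xi+\zeta)\up A$. The \emph{$\xi$-head} $h_\xi(A)$ is the longest prefix of $A$ in $\W_\xi$, and we put
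\[
d_\xi(A)=\xi\down h_\xi(A).
\]
Thus $C$ is a prefix of $d_\xi(A)$ exactly when $\xi\up C$ is a prefix of $A$. Hence
\begin{equation}\label{eq:d}
d_0(A)=A,\qquad d_\xi(\xi\up A)=A,\qquad d_{\xi+\zeta}(A)=d_\zeta d_\xi(A).
\end{equation}
We write $h,d$ for $h_1,d_1$. The \emph{body} $b(A)$ is the part of $A$ after its first $0$, or $\top$ if $0$ does not occur.

\begin{lemma}\label{lem:modal}
Let $A,H,R$ be worms and $\xi$ an ordinal.
\begin{enumerate}
\item\label{it:split} If $H\in\W_\xi$, and $R$ is empty or begins with a modality below $\xi$, then $HR\equiv H\wedge R$. In particular, $A\vdash h_\xi(A)$.
\item\label{it:hb} If $A\neq\top$, then $A\equiv h(A)\wedge0b(A)$.
\item\label{it:irr} $A\nvdash\xi A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{it:split} follows from \eqref{eq:J} by induction on $|H|$. It gives Item \ref{it:hb} when $0$ occurs in $A$. Otherwise $h(A)=A$, $b(A)=\top$ and $A\vdash0\top$.

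For Item \ref{it:irr} we use arithmetical soundness \cite{Jap,Ign,Bek04}. Read $\la n\ra\phi$ as ``$\phi$ is consistent with $\pa$ and all true $\Pi_n$ sentences'', so that $\la0\ra$ is ordinary consistency. Then every closed formula derivable using only modalities $n<\omega$ becomes a theorem of $\pa$. Every worm becomes a true sentence, by induction on its length.

If $A\vdash\xi A$, then $A\vdash0A$. By renaming, we may assume that the finitely many modalities in this derivation are natural numbers. Then $\pa+A$ is a true theory that proves its own consistency, contrary to G\"odel's second incompleteness theorem.
\end{proof}

\section{Hyperexponentials}\label{sec:exp}

In this section we construct the ordinal functions that occur in the calculus. For $\eta\leq\xi$, we write $-\eta+\xi$ for the unique $\delta$ with $\eta+\delta=\xi$. Put
\[
e(\alpha)=-1+\omega^\alpha,\qquad\ell(0)=0,\qquad\ell(\beta+\omega^\alpha)=\alpha.
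\]
An ordinal $\xi>1$ is either a sum of two smaller ordinals or an \emph{indecomposable limit}, in which case $\eta+\xi=\xi$ for all $\eta<\xi$.

A function on the ordinals is \emph{normal} if it is strictly increasing and continuous; $e$ is an example. The normal functions are the increasing enumerations of the closed unbounded classes. They are closed under composition, and an intersection of set-many closed unbounded classes is closed unbounded.

Following \cite{Hyp}, a \emph{weak hyperation} of $e$ is a family $\la g^\xi\ra_{\xi\in\On}$ of normal functions with $g^0=\id$, $g^1=e$ and $g^{\xi+\zeta}=g^\xi g^\zeta$. \emph{The hyperation} of $e$ is the pointwise least such family.

\begin{definition}\label{def:e}
Let $e^0=\id$ and $e^{\xi+1}=e^\xi e$. For limit $\lambda$, let $e^\lambda$ be the increasing enumeration of $\bigcap_{\eta<\lambda}\ran e^\eta$.\footnote{As for the Veblen hierarchy, one may carry out this recursion below any uncountable regular cardinal exceeding the index. The results for different cardinals agree.}
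\end{definition}

By induction, each $e^\xi$ is normal and fixes $0$, and the ranges decrease with $\xi$.

\begin{lemma}\label{lem:hyp}
The family $\la e^\xi\ra_{\xi\in\On}$ is the hyperation of $e$.
\end{lemma}

\begin{proof}
We prove $e^\xi e^\zeta=e^{\xi+\zeta}$ by induction on $\zeta$. The zero and successor cases are immediate. For limit $\zeta$, the injectivity of $e^\xi$ gives
\[
\ran(e^\xi e^\zeta)=\bigcap_{\eta<\zeta}\ran(e^\xi e^\eta)=\bigcap_{\eta<\zeta}\ran e^{\xi+\eta}=\ran e^{\xi+\zeta},
\]
and a normal function is determined by its range.

Given a weak hyperation $g$, we prove $e^\xi\leq g^\xi$ by induction on $\xi$. This is clear for $\xi\leq1$, and it passes to sums because the functions are monotone. Let $\xi$ be an indecomposable limit and $\gamma\in\ran g^\xi$. For $\eta<\xi$ we have $g^\eta g^\xi=g^\xi$, so $\gamma\leq e^\eta\gamma\leq g^\eta\gamma=\gamma$ and $\gamma\in\ran e^\eta$. Thus $\ran g^\xi\subseteq\ran e^\xi$, which gives $e^\xi\leq g^\xi$.
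\end{proof}

\begin{remark}
The other descriptions of $e^\xi$ in \cite{FJ} follow at once, although we shall not need them. If $\lambda$ is an indecomposable limit, then $e^\eta e^\lambda=e^\lambda$ for $\eta<\lambda$, so $e^\lambda$ enumerates the common fixed points of these $e^\eta$. Writing $\eta$ in Cantor normal form, we see that $\la e^{\omega^\rho}\ra_{\rho\in\On}$ is the Veblen progression of $e$. Also,
\[
e^\lambda(\beta+1)=\sup_{\eta<\lambda}e^\eta(e^\lambda(\beta)+1).
\]
Indeed, the supremum is a common fixed point by continuity and additivity, and it is the least one above $e^\lambda(\beta)$ by monotonicity.
\end{remark}

\section{A calculus for the order-types}\label{sec:calculus}

We now assign an ordinal to each worm by recursion on its length, without reference to provability. We then show that this assignment computes all the ranks.

\subsection{The value of a worm}

A non-empty worm has a unique expression $\mu\up((1\up C)0D)$, found by cutting it at the first occurrence of its least modality $\mu$. The worms $C$ and $D$ are shorter.

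\begin{definition}
The \emph{value} $v(A)$ of a worm $A$ is given by
\[
v(\top)=0,\qquad v\big(\mu\up((1\up C)0D)\big)=e^\mu\big(v(D)+\omega^{v(C)}\big).
\]
\end{definition}

Note that only $\top$ has value $0$.

\begin{lemma}\label{lem:v}
For all worms $A,B$ and ordinals $\xi$:
\begin{enumerate}
\item\label{it:shift} $v(\xi\up A)=e^\xi v(A)$;
\item\label{it:last} if $A\neq\top$, then $v(A)=vb(A)+\omega^{vd(A)}$, so $vb(A)<v(A)$ and $vd(A)=\ell v(A)$;
\item\label{it:sum} $v(A0B)=v(B)+1+v(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{it:shift} follows from $e^{\xi+\mu}=e^\xi e^\mu$ and $e^\xi0=0$. Item \ref{it:last} is the definition if $0$ occurs in $A$. Otherwise $b(A)=\top$ and $A=1\up d(A)$ with $vd(A)>0$, so $v(A)=e(vd(A))=\omega^{vd(A)}$.

For Item \ref{it:sum} we use induction on $|A|$. If $A=1\up C$, then $v(A0B)=v(B)+\omega^{v(C)}$ and $\omega^{v(C)}=1+e(v(C))=1+v(A)$. Otherwise $A=(1\up C)0D$, and
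\[
v(A0B)=v(D0B)+\omega^{v(C)}=v(B)+1+v(D)+\omega^{v(C)}=v(B)+1+v(A).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:onto}
Every ordinal is the value of a worm.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is the least ordinal that is not a value. Then $\gamma>0$, so $\gamma=\beta+\omega^\alpha$ with $\beta<\gamma$ and $\alpha\leq\gamma$. If $\alpha<\gamma$, then $\gamma$ is the value of some $(1\up C)0D$. Hence $\alpha=\gamma$, and $e(\gamma)=\gamma$.

We claim that $e^\xi\gamma=\gamma$ for all $\xi$. In the induction, only limit $\xi$ need attention. There $\gamma=e^\xi\delta$ for some $\delta\leq\gamma$, by Definition \ref{def:e}, and $\delta<\gamma$ would make $\gamma$ a value by Lemma \ref{lem:v}.\ref{it:shift}.

It follows that $e^\xi1\leq\gamma$ for all $\xi$. This is impossible, because $\xi\mapsto e^\xi1$ is strictly increasing: $e^{\xi+1+\zeta}1=e^\xi e\,e^\zeta1\geq e^\xi\omega>e^\xi1$.
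\end{proof}

\subsection{From values to derivations}

The next lemma is the central step. Its modal derivations are those of \cite[\S3.2]{Spiders}; the values tell us which one applies.

\begin{lemma}\label{lem:compare}
If $v(A)=v(B)$, then $B\vdash A$. If $v(A)<v(B)$, then $B\vdash0A$. In either case, therefore, $0B\vdash0A$.
\end{lemma}

\begin{proof}
We use induction on $|A|+|B|$. Let $v(A)\leq v(B)$. The case $A=\top$ is clear, so assume that $A$, and hence $B$, is non-empty.

Let $\mu$ be the least modality in $AB$. Since $e^\mu$ is strictly increasing, the values of $\mu\down A$ and $\mu\down B$ compare as those of $A$ and $B$ do. The conclusion for this pair, shifted by $\mu$, gives $B\vdash A$ or $B\vdash\mu A\vdash0A$, respectively. So we may assume that $0$ occurs in $AB$. The induction hypothesis then applies to each of the pairs
\[
(A,b(B)),\qquad(b(A),B),\qquad(d(A),d(B)).
\]
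We use Lemmas \ref{lem:modal}.\ref{it:hb} and \ref{lem:v}.\ref{it:last} throughout.

If $v(A)\leq vb(B)$, then $v(A)<v(B)$, and the first pair gives $B\vdash0b(B)\vdash0A$. Otherwise
\[
v(A)=vb(B)+\delta\quad\text{with}\quad0<\delta\leq\omega^{vd(B)},
\]
and so $vd(A)=\ell\delta$. Since $vb(A)<v(B)$, the second pair gives $B\vdash0b(A)$.

If $v(A)=v(B)$, then $vd(A)=vd(B)$. The third pair, shifted by $1$, gives $h(B)\vdash h(A)$. Hence $B\vdash h(A)\wedge0b(A)\equiv A$.

If $v(A)<v(B)$, then $\omega^{\ell\delta}\leq\delta<\omega^{vd(B)}$, so $vd(A)<vd(B)$. The third pair, shifted by $1$, now gives $h(B)\vdash1h(A)$. By \eqref{eq:J},
\[
B\vdash1h(A)\wedge0b(A)\equiv1\big(h(A)\wedge0b(A)\big)\equiv1A\vdash0A.\qedhere
\]
\end{proof}

\subsection{The $\xi$-order-types}

Recall that $B<_\xi A$ means $A\vdash\xi B$. Once this relation is known to be well-founded on $\W$, the \emph{$\xi$-order-type} of $A$ is defined by
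\begin{equation}\label{eq:rank}
o_\xi(A)=\sup\{o_\xi(B)+1: B\in\W,\ B<_\xi A\}.
\end{equation}
We treat all $\xi$ at once. The second half of the following proof comes from the reduction of $<_\xi$ to heads in \cite{FJ}.

\begin{lemma}\label{lem:rank}
For every worm $A$, $\{vd_\xi(B):B<_\xi A\}=\{\beta:\beta<vd_\xi(A)\}$.
\end{lemma}

\begin{proof}
Given $\beta<vd_\xi(A)$, choose $C$ with $v(C)=\beta$ by Lemma \ref{lem:onto}. Lemma \ref{lem:compare} gives $d_\xi(A)\vdash0C$. Shifting by $\xi$, we get $A\vdash h_\xi(A)\vdash\xi(\xi\up C)$. Thus $B=\xi\up C$ satisfies $B<_\xi A$ and $vd_\xi(B)=\beta$.

For the other inclusion, suppose that $A\vdash\xi B$ but $vd_\xi(A)\leq vd_\xi(B)$. Lemma \ref{lem:compare}, shifted by $\xi$, gives $\xi h_\xi(B)\vdash\xi h_\xi(A)$. As $B\vdash h_\xi(B)$, we obtain $A\vdash\xi h_\xi(A)$. Write $A=h_\xi(A)R$. By Lemma \ref{lem:modal}.\ref{it:split}, $A\vdash\xi h_\xi(A)\wedge R\equiv\xi A$, contrary to Lemma \ref{lem:modal}.\ref{it:irr}.
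\end{proof}

\begin{theorem}\label{thm:calculus}
Each $<_\xi$ is well-founded on $\W$. For all worms $A,B$ and ordinals $\xi$,
\begin{enumerate}
\item $o(\top)=0$;
\item $o(A0B)=o(B)+1+o(A)$;
\item $o(\xi\up A)=e^\xi o(A)$, where $\la e^\xi\ra_{\xi\in\On}$ is the hyperation of $e$;
\item $o_\xi(A)=o(\xi\down h_\xi(A))$.
\end{enumerate}
Moreover, $e^\xi$ enumerates $o(\W_\xi)$ in increasing order, and $o_\xi$ induces an isomorphism from $\la\W_\xi/{\equiv},<_\xi\ra$ onto $\la\On,<\ra$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank}, $vd_\xi$ is strictly increasing along $<_\xi$ and satisfies \eqref{eq:rank}. So $<_\xi$ is well-founded and $o_\xi=vd_\xi$. In particular $o=v$, and the four items follow from Lemmas \ref{lem:hyp} and \ref{lem:v}. The third item and Lemma \ref{lem:onto} give $o(\W_\xi)=\ran e^\xi$.

Equivalent worms have the same $<_\xi$-predecessors and hence the same rank. For $A,B\in\W_\xi$, Lemma \ref{lem:compare} shifted by $\xi$ shows that $o_\xi(A)=o_\xi(B)$ implies $A\equiv B$, and that $o_\xi(A)<o_\xi(B)$ implies $A<_\xi B$. Finally, $o_\xi(\xi\up C)=v(C)$ ranges over all ordinals.
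\end{proof}

\section{Consistency sequences}\label{sec:seq}

The \emph{consistency sequence} of $A$ is $\vec o(A)=\la o_\xi(A)\ra_{\xi\in\On}$. In this section we determine which sequences arise in this way. By Theorem \ref{thm:calculus}, every ordinal is $o(A)$ for a worm $A$ that is unique up to equivalence. We may therefore define functions $L^\xi\colon\On\to\On$ by
\[
L^\xi o(A)=o_\xi(A)=o(d_\xi(A)).
\]
Their properties can be read off from the words.

\begin{lemma}\label{lem:L}
For all ordinals $\xi,\zeta,\alpha$:
\begin{enumerate}
\item\label{it:coadd} $L^0=\id$, $L^1=\ell$ and $L^{\xi+\zeta}=L^\zeta L^\xi$;
\item\label{it:adj} $L^\xi e^\xi\alpha=\alpha$ and $e^\xi L^\xi\alpha\leq\alpha$;
\item\label{it:lim} if $\lambda$ is a limit, then $L^\eta\alpha=e^{-\eta+\lambda}L^\lambda\alpha$ for all large enough $\eta<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=o(A)$. The equation $L^1=\ell$ comes from Lemma \ref{lem:v}.\ref{it:last}. The other equations in Items \ref{it:coadd} and \ref{it:adj} result from applying $o$ to \eqref{eq:d}. Next, $e^\xi L^\xi\alpha=o(h_\xi(A))$. If this exceeded $o(A)$, we would have $A\vdash h_\xi(A)\vdash0A$, which is impossible.

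For Item \ref{it:lim}, let $\eta<\lambda$ exceed the finitely many modalities of $A$ that are below $\lambda$. Then $h_\eta(A)=h_\lambda(A)$, so $d_\eta(A)=(-\eta+\lambda)\up d_\lambda(A)$. Now apply $o$.
\end{proof}

\subsection{The local characterization}

As in \cite{FJ}, the stabilization of heads that we have just used accounts for the limit coordinates.

\begin{theorem}\label{thm:local}
A sequence of ordinals $\la s_\xi\ra_{\xi\in\On}$ is a consistency sequence if and only if
\begin{enumerate}
\item $s_{\xi+1}=\ell s_\xi$ for all $\xi$, and
\item for each limit $\lambda$, $s_\eta=e^{-\eta+\lambda}s_\lambda$ for all large enough $\eta<\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:L}. Since hyperexponentials are injective, two sequences that satisfy them and agree at $0$ agree everywhere, by induction on the index. So a sequence that satisfies them equals $\vec o(A)$ for any $A$ with $o(A)=s_0$.
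\end{proof}

The exponent $-\eta+\lambda$ equals $\omega^{\ell\lambda}$ for all large enough $\eta<\lambda$, which gives the other form of the limit condition in \cite{FJ}.

\subsection{The global characterization}

It remains to recognize the $L^\xi$ as the hyperlogarithms. A function on the ordinals is \emph{initial} if the image of each initial segment is an initial segment. A \emph{weak cohyperation} of $\ell$ is a family $\la g^\xi\ra_{\xi\in\On}$ of initial functions with $g^0=\id$, $g^1=\ell$ and $g^{\xi+\zeta}=g^\zeta g^\xi$.

\begin{definition}\label{def:log}
The \emph{hyperlogarithms} $\la\ell^\xi\ra_{\xi\in\On}$ form the weak cohyperation of $\ell$ that is maximal at each stage: if a weak cohyperation $g$ satisfies $g^\eta=\ell^\eta$ for all $\eta<\xi$, then $g^\xi\leq\ell^\xi$ pointwise.

A sequence $\la s_\xi\ra_{\xi\in\On}$ is \emph{$\ell$-exact} if $s_{\xi+\zeta}=\ell^\zeta s_\xi$ for all $\xi,\zeta$.
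\end{definition}

By induction on $\xi$ there is at most one such family. Its existence is part of the next theorem.

\begin{theorem}\label{thm:global}
The hyperlogarithms exist, and $o_\xi(A)=\ell^\xi o(A)$ for every worm $A$ and ordinal $\xi$. The sequence $\vec o(A)$ is the only $\ell$-exact sequence that begins with $o(A)$, and every $\ell$-exact sequence is a consistency sequence. Moreover, $o_\xi(A)\geq e^\zeta o_{\xi+\zeta}(A)$ for all $\xi,\zeta$.
\end{theorem}

\begin{proof}
We show that $L$ satisfies Definition \ref{def:log}. If $\beta<L^\xi\alpha$, then $e^\xi\beta<\alpha$ and $L^\xi e^\xi\beta=\beta$ by Lemma \ref{lem:L}.\ref{it:adj}. So $L^\xi$ is initial, and $L$ is a weak cohyperation by Lemma \ref{lem:L}.\ref{it:coadd}.

Let $g$ be a weak cohyperation that agrees with $L$ below $\xi$. Then $g^\xi=L^\xi$ unless $\xi$ is an indecomposable limit, so assume that it is. Given $\alpha$, Lemma \ref{lem:L}.\ref{it:lim} provides $\eta<\xi$ with $g^\eta\alpha=L^\eta\alpha=e^\xi L^\xi\alpha$. Since $\eta+\xi=\xi$,
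\begin{equation}\label{eq:factor}
g^\xi\alpha=g^\xi g^\eta\alpha=g^\xi e^\xi(L^\xi\alpha).
\end{equation}
It thus suffices to prove $g^\xi e^\xi\beta\leq\beta$, which we do by induction on $\beta$. If $\alpha<e^\xi\beta$, then $L^\xi\alpha<\beta$ by Lemma \ref{lem:L}.\ref{it:adj}, so $g^\xi\alpha<\beta$ by \eqref{eq:factor} and the induction hypothesis. As the image of $[0,e^\xi\beta]$ under $g^\xi$ is an initial segment, $g^\xi e^\xi\beta\leq\beta$.

Hence $\ell^\xi=L^\xi$, and $\vec o(A)$ is $\ell$-exact by Lemma \ref{lem:L}.\ref{it:coadd}. Any $\ell$-exact sequence satisfies $s_\xi=\ell^\xi s_0$, so it equals $\vec o(A)$ when $A$ is chosen with $o(A)=s_0$. The last assertion is the inequality $e^\zeta L^\zeta\alpha\leq\alpha$ at $\alpha=o_\xi(A)$.
\end{proof}

\begin{example}
The function $e^\omega$ enumerates $0,\varepsilon_0,\varepsilon_1,\ldots$. For $A=\la\omega\ra\la0\ra\la\omega+1\ra\top$ we get $o(A)=e^\omega(\omega)+1+e^\omega(1)=\varepsilon_\omega+\varepsilon_0$. Then $o_n(A)=\varepsilon_0$ for $0<n<\omega$, $o_\omega(A)=1$, and all later coordinates vanish.
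\end{example}

We close by comparing Definition \ref{def:log} with the definitions in the literature.

\begin{remark}\label{rem:max}
Our $\ell^\xi$ are the functions defined by recursion in \cite[\S4]{Models}. Besides $\ell^0=\id$ and instances of $\ell^{\xi+\zeta}=\ell^\zeta\ell^\xi$, that recursion has the clauses $\ell^\xi0=0$, $\ell^\xi(\alpha+\beta)=\ell^\xi\beta$ for $\xi,\beta>0$, and
\[
\ell^{\omega^\rho}e^{\omega^\delta}=
\begin{cases}
\ell^{\omega^\rho}&\text{if }\delta<\rho,\\
\id&\text{if }\delta=\rho,\\
e^{\omega^\delta}&\text{if }\delta>\rho.
\end{cases}
\]
The first holds because $\ell^\xi$ is initial, and the second because $\ell^\xi=\ell^{-1+\xi}\ell$. The third follows from $\ell^\xi e^\xi=\id$, using $\ell^{\omega^\rho}=\ell^{\omega^\rho}\ell^{\omega^\delta}$ if $\delta<\rho$ and $e^{\omega^\delta}=e^{\omega^\rho}e^{\omega^\delta}$ if $\delta>\rho$.

In \cite{FJ} the hyperlogarithms are required to dominate \emph{every} weak cohyperation pointwise. A family with that property would satisfy Definition \ref{def:log}, and so would equal ours. Taken literally, however, the requirement cannot be met. For $n<\omega$ put
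\[
g^n=\ell^n,\qquad g^{\omega+n}\alpha=\ell^n\min(\ell^\omega\alpha,\omega),
\]
and let $g^\xi$ be constantly $0$ for $\xi\geq\omega\cdot2$. These functions are initial. The law $g^{\xi+\zeta}=g^\zeta g^\xi$ is immediate if $\zeta$ is finite, and follows from $\ell^\omega\ell^n=\ell^\omega$ if only $\xi$ is finite. If both are infinite, both sides vanish, since $\ell^\omega=\ell^\omega\ell^2$ vanishes on $[0,\omega]$. So $g$ is a weak cohyperation. Yet at $\alpha=e^\omega(\omega+1)$ we have $g^{\omega+1}\alpha=1$ and $\ell^{\omega+1}\alpha=0$. This is why we impose maximality one stage at a time.
\end{remark}

\end{document}
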